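\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\renewcommand\P{\mathbb{P}}
\newcommand\E{\operatorname{\mathbb E}{}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand\cA{\mathcal{A}}
\newcommand\cN{\mathcal{N}}
\newcommand\tX{\widetilde{X}}
\newcommand\llrr[1]{\llbracket #1 \rrbracket}
\newcommand\dto{\overset{(d)}{\longrightarrow}}

\title[Components in meandric systems through independent letters]
{A short proof of the central limit theorem for components in meandric systems}
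\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 60F05}

\begin{document}

\begin{abstract}
Janson and Th\'evenin proved that the number of components of a fixed shape in a uniform meandric system is asymptotically normal. We give a short proof which treats all shapes alike. It rests on an elementary inequality that compares the moment generating function of this number, at positive arguments, with its analogue for two sequences of fair coin tosses.
\end{abstract}

\maketitle

\section{Model and main result}

\subsection{Definitions and some notation}

Write $[n]:=\{1,\dots,n\}$. Take two non-crossing perfect matchings of $[2n]$, and draw one as a family of arcs above the horizontal axis and the other as a family of arcs below it. Each point of $[2n]$, called a \emph{vertex}, carries one upper and one lower arc, so the arcs close up into disjoint loops. The resulting picture is a \emph{meandric system} of size $n$, and the loops are its \emph{components}. Each of the two matchings can be chosen in
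\begin{align}\label{cat}
\Cat_n:=\frac{1}{n+1}\binom{2n}{n}
\end{align}
ways \cite{Stanley}, and in a uniformly random meandric system they are independent and uniform. The model goes back to Di Francesco, Golinelli and Guitter \cite{DFGG}; see \cite{Kargin,FT22,BGP} for probabilistic work on it.

\begin{definition}\label{Dshape}
A \emph{shape} of \emph{half-length} $\ell\ge1$ is a single non-crossing loop $S$, made of upper and lower arcs, whose vertices are integers $1=i_1<\dots<i_{2k}=2\ell$ with all differences $i_{j+1}-i_j$ odd. A component \emph{has shape $S$} if it is a translate of $S$.
\end{definition}

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Janson and Th\'evenin \cite{JT}]\label{Tmain}
Let $S$ be any shape, and let $X_{S,n}$ count the components of shape $S$ in a uniformly random meandric system of size $n$. There are constants $\mu_S,\sigma_S>0$ such that, as $n\to\infty$,
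\begin{align}\label{main}
\frac{X_{S,n}-n\mu_S}{\sigma_S\sqrt n}\dto\cN(0,1).
\end{align}
\end{theorem}

The constants are given in \eqref{constants}. The proof is completed in Section~\ref{SSone}, and Section~\ref{SSseveral} shows that it also yields joint convergence for several shapes, a problem left open in \cite{JT}.

\subsection{Earlier work and method}

The law of large numbers for $X_{S,n}$ is due to F\'eray and Th\'evenin \cite{FT22}. They encode a meandric system by two words, and show that it converges locally to the \emph{infinite noodle} of Curien, Kozma, Sidoravicius and Tournier \cite{CKST}, in which all letters are independent. For local statistics of a single conditioned walk, a central limit theorem is given by Borga \cite{Borga}, building on Janson \cite{Jfringe}.

The only earlier proof of Theorem~\ref{Tmain} that we know is the one in \cite{JT}. It finds the asymptotics of the factorial moments of order $\sqrt n$ and applies a theorem of Gao and Wormald \cite{GW}. Most of the work there concerns shapes whose copies can overlap: clusters of overlapping copies are classified, and the contribution of each type is estimated.

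We keep from \cite{JT} the idea of computing the probability of prescribed loops by erasing them, and from \cite{FT22} the encoding by words. The new step is to compare this probability with the corresponding one for independent letters, instead of evaluating it. For any $r$ copies of $S$, overlapping or not, the ratio lies between $1$ and $(1+O(\log n/n))^r$. A moment generating function at a positive argument is a positive combination of such probabilities, so the comparison passes to it at once. No enumeration of overlaps and no asymptotics of high moments are needed, and the only limit theorem that we quote is the continuity theorem for moment generating functions.

\section{Preliminaries}

\subsection{More notation}\label{SSwords}

We write $\llrr{j,k}:=\{j,j+1,\dots,k\}$ and $H_n:=\sum_{m=1}^n1/m$. A \emph{word} is a finite sequence $w=(w_j)$ of \emph{letters} $\pm1$. It is a \emph{Dyck word} if its partial sums are nonnegative and its total sum is $0$; the empty word is a Dyck word. For any word $w$, we call a pair $(j,k)$ with $j<k$ an \emph{arc} of $w$ if
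\begin{align}\label{arc}
w_j+\dots+w_m>0\quad\text{for }j\le m<k,
\qquad\text{and}\qquad w_j+\dots+w_k=0.
\end{align}
This condition involves only the letters in $\llrr{j,k}$. It implies that they form a Dyck word, with $w_j=1$ and $w_k=-1$. The intervals spanned by two arcs $(j,k)$ and $(j',k')$ of the same word are nested or disjoint: if $j<j'\le k<k'$, then $w_{j'}+\dots+w_k$ would be negative by the first arc and positive by the second.

The standard bijection between Dyck words of length $2n$ and non-crossing perfect matchings of $[2n]$ sends a word to its set of arcs.

\subsection{The key tool: a one-sided continuity theorem}

Curtiss's continuity theorem \cite{Curtiss} states that if the moment generating functions of $Z_n$ and $Z$ are finite on an open interval containing $0$, and $\E e^{\theta Z_n}\to\E e^{\theta Z}$ on that interval, then $Z_n\dto Z$. It is known that positive arguments suffice; see Mukherjea, Rao and Suen \cite{MRS}. We include the short deduction of the version that we use.

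\begin{lemma}\label{Lcont}
Let $Z_n$ and $Z$ be real random variables whose moment generating functions are finite on $[0,2]$. If\/ $\E e^{\theta Z_n}\to\E e^{\theta Z}$ for every $\theta\in[0,2]$, then $Z_n\dto Z$.
\end{lemma}

\begin{proof}
Let $Z_n^*$ have the law $e^x\,\P(Z_n\in dx)/\E e^{Z_n}$, and define $Z^*$ likewise. For $|\theta|<1$ we have $\E e^{\theta Z_n^*}=\E e^{(1+\theta)Z_n}/\E e^{Z_n}\to\E e^{\theta Z^*}$, so $Z_n^*\dto Z^*$ by Curtiss's theorem. Hence, for every continuous $f$ with compact support,
\[
\E f(Z_n)=\E e^{Z_n}\cdot\E\bigl[f(Z_n^*)e^{-Z_n^*}\bigr]
\longrightarrow\E e^{Z}\cdot\E\bigl[f(Z^*)e^{-Z^*}\bigr]=\E f(Z).\qedhere
\]
\end{proof}

\subsection{Two lemmas}

The first lemma contains all the combinatorics of the proof.

\begin{lemma}\label{Lerase}
Let $w$ be uniform in $\{-1,1\}^{2n}$, and let $D$ be the event that $w$ is a Dyck word. Fix any collection of pairs $(j,k)$ with $1\le j<k\le2n$. Let $\cA$ be the event that all of them are arcs of $w$, and let $U$ be the union of the intervals $\llrr{j,k}$. Then
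\begin{align}\label{erase}
\P(\cA)\le\P(\cA\mid D)\le\exp\Bigl(\frac{3H_n}{2n}\,|U|\Bigr)\,\P(\cA).
\end{align}
\end{lemma}

\begin{proof}
We may assume that $\P(\cA)>0$. The intervals are then nested or disjoint, so $U$ is the disjoint union of the maximal ones. On $\cA$, each of these carries a Dyck word; in particular $|U|=2a$ is even.

Erasing consecutive letters that form a Dyck word does not affect whether the whole word is a Dyck word. Indeed, the partial sums that disappear are at least as large as the one preceding them, and the others are unchanged. Thus, on $\cA$, the event $D$ occurs if and only if the $2(n-a)$ letters outside $U$ form a Dyck word. These letters are independent of $\cA$. With $d_m:=4^{-m}\Cat_m$, Bayes' formula and \eqref{cat} give
\[
\frac{\P(\cA\mid D)}{\P(\cA)}=\frac{\P(D\mid\cA)}{\P(D)}=\frac{d_{n-a}}{d_n}
=\prod_{m=n-a+1}^{n}\Bigl(1+\frac{3}{2m-1}\Bigr).
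\]
The product is at least $1$. Its logarithm is at most $3\sum_{m=n-a+1}^n1/m\le3aH_n/n$, because the $a$ smallest terms of $H_n$ make up at most a fraction $a/n$ of it.
\end{proof}

The second lemma is a standard estimate for locally dependent sums. We prove it by the argument of Stein \cite{Stein} and Tikhomirov \cite{Tikh}, applied to real exponentials.

\begin{lemma}\label{Llocal}
Let $\eta_1,\eta_2,\dots$ be independent random elements and let $m\ge1$. For $i\in[N]$, let $\xi_i$ be a function of $\eta_i,\dots,\eta_{i+m-1}$ with $\E\xi_i=0$ and $|\xi_i|\le1$, and put $W:=\sum_{i=1}^N\xi_i$. Then
\begin{align}\label{local}
\log\E e^{sW}=\tfrac12s^2\Var W+O(Ns^3),\qquad0\le s\le1,
\end{align}
where the implicit constant depends only on $m$.
\end{lemma}

\begin{proof}
Put $\phi(s):=\E e^{sW}$, $T_i:=\sum_{j:|j-i|<m}\xi_j$ and $V_i:=\sum_{j:|j-i|<2m}\xi_j$. Then $\xi_i$ is independent of $W-T_i$, and $\xi_iT_i$ is independent of $W-V_i$. Since $|T_i|,|V_i|\le4m$,
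\[
1=e^{-sT_i}+sT_ie^{-sV_i}+O(s^2),
\]
with a deterministic bound on the error. Multiply by $\xi_ie^{sW}$ and take expectations. The first term on the right contributes $0$, and so
\[
\E\bigl[\xi_ie^{sW}\bigr]=s\,\E[\xi_iT_i]\,\E e^{s(W-V_i)}+O(s^2)\phi(s)
=\bigl(s\,\E[\xi_iW]+O(s^2)\bigr)\phi(s),
\]
where we used $\E[\xi_iT_i]=\E[\xi_iW]$ and $e^{-sV_i}=1+O(s)$. Summing over $i$ gives $\phi'(s)/\phi(s)=s\Var W+O(Ns^2)$, and \eqref{local} follows by integration.
\end{proof}

\section{A first model: independent letters}\label{Sfree}

Fix a shape $S$ of half-length $\ell$, let $n\ge2\ell$, and put $N:=2n-2\ell+1$. From now on, implicit constants may depend on $S$. Let $w^+$ and $w^-$ be independent and uniform in $\{-1,1\}^{2n}$. For $i\in[N]$, translate $S$ so that its leftmost vertex is $i$, and let $Y_i$ be the indicator that all its upper arcs are arcs of $w^+$ and all its lower arcs are arcs of $w^-$. Set
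\begin{align}
\tX:=\sum_{i=1}^NY_i.
\end{align}
By \eqref{arc}, $Y_i$ is a fixed function of the letters in the window $\llrr{i,i+2\ell-1}$. Therefore the following constants do not depend on $n$:
\begin{align}\label{constants}
p:=\E Y_1,\qquad\mu_S:=2p,\qquad
\sigma_S^2:=2\Var Y_1+4\sum_{i=2}^{2\ell}\Cov(Y_1,Y_i).
\end{align}
Indicators with disjoint windows are independent, so
\begin{align}\label{meanvar}
\E\tX=n\mu_S+O(1),\qquad\Var\tX=n\sigma_S^2+O(1).
\end{align}
Lemma~\ref{Llocal}, with $\eta_j=(w_j^+,w_j^-)$, $m=2\ell$ and $\xi_i=Y_i-p$, now yields
\begin{align}\label{free}
\log\E e^{s\tX}=n\mu_Ss+\tfrac12n\sigma_S^2s^2+O(ns^3+s),\qquad0\le s\le1.
\end{align}

\begin{lemma}\label{Lpos}
We have $p>0$ and $\sigma_S^2\ge2p^2$.
\end{lemma}

\begin{proof}
Between two consecutive vertices of $S$ there is an even number of integers. Join these in adjacent pairs, both above and below the axis. This completes $S$ to a meandric system of size $\ell$, whose two Dyck words give $Y_1=1$. Hence $p>0$.

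For $j\in[N]$, let $\zeta_j:=-w_j^+w_{j+2\ell-1}^+$. The leftmost vertex of $S$ opens an upper arc and the rightmost closes one, so $\zeta_j=1$ whenever $Y_j=1$. Thus $\E[Y_j\zeta_j]=p$. If $i\ne j$, then one of the two letters in $\zeta_j$ lies outside the window of $Y_i$, and so $\E[Y_i\zeta_j]=\E[\zeta_i\zeta_j]=0$. It follows that $\zeta:=\sum_j\zeta_j$ has mean $0$ and variance $N$, and that $\Cov(\tX,\zeta)=Np$. By the Cauchy--Schwarz inequality, $\Var\tX\ge Np^2$. Divide by $n$ and use \eqref{meanvar}.
\end{proof}

\section{Extension to meandric systems}

\subsection{One shape}\label{SSone}

Let $D^\pm$ be the event that $w^\pm$ is a Dyck word, and let $\E^*$ denote expectation conditional on $D^+\cap D^-$. Under this conditioning the two words encode a uniform meandric system, and $Y_i$ indicates that it has a component of shape $S$ with leftmost vertex $i$. Hence the conditional law of $\tX$ is the law of $X_{S,n}$.

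\begin{proposition}\label{Pcompare}
There is a constant $C$, depending only on $\ell$, such that for all $s\ge0$,
\begin{align}\label{compare}
\E e^{s\tX}\le\E e^{sX_{S,n}}\le e^{Cs\log n}\,\E e^{s\tX}.
\end{align}
\end{proposition}

\begin{proof}
For $I\subseteq[N]$, let $Y_I:=\prod_{i\in I}Y_i$. The event $Y_I=1$ prescribes some arcs of $w^+$ and some arcs of $w^-$, and in each word these arcs cover at most $2\ell|I|$ positions. The two words are independent both before and after the conditioning. Applying Lemma~\ref{Lerase} to each of them, we get
\begin{align}\label{corr}
\E Y_I\le\E^*Y_I\le\kappa^{|I|}\,\E Y_I,
\qquad\text{where }\kappa:=e^{6\ell H_n/n}=1+O\Bigl(\frac{\log n}{n}\Bigr).
\end{align}
Let $t:=e^s-1\ge0$. Multiply \eqref{corr} by $t^{|I|}$ and sum over $I$. Since $\sum_Iu^{|I|}Y_I=\prod_i(1+uY_i)=(1+u)^{\tX}$ for every $u\ge0$, this gives
\[
\E e^{s\tX}\le\E^*e^{s\tX}\le\E(1+\kappa t)^{\tX}.
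\]
By Bernoulli's inequality, $1+\kappa t\le(1+t)^\kappa=e^{\kappa s}$. As $\tX\le2n$, we conclude that $(1+\kappa t)^{\tX}\le e^{2n(\kappa-1)s}e^{s\tX}$, and $2n(\kappa-1)=O(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By \eqref{free} and \eqref{compare},
\begin{align}\label{mgf}
\log\E e^{s(X_{S,n}-n\mu_S)}=\tfrac12n\sigma_S^2s^2+O(ns^3+s\log n),\qquad0\le s\le1.
\end{align}
Fix $\theta\ge0$ and take $s=\theta/\sqrt n$. The right-hand side tends to $\sigma_S^2\theta^2/2$, so Lemma~\ref{Lcont} shows that $(X_{S,n}-n\mu_S)/\sqrt n\dto\cN(0,\sigma_S^2)$. Both $\mu_S$ and $\sigma_S$ are positive by Lemma~\ref{Lpos}.
\end{proof}

\begin{remark}
Expanding the covariances in \eqref{constants} gives
\[
\sigma_S^2=2p\bigl(1-(4\ell-1)p\bigr)+4\sum_{i=2}^{2\ell}\E[Y_1Y_i].
\]
This is the formula at the end of \cite[Section 4]{JT}, where $p$ appears as $K4^{-(2\ell-c_+-c_-)}$ and $\E[Y_1Y_i]/p^2$ as $b_i$. For the loop of half-length $1$ we have $p=1/16$ and $Y_1Y_2=0$, whence $\mu_S=1/8$ and $\sigma_S^2=13/128$.
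\end{remark}

\subsection{Several shapes}\label{SSseveral}

The following complement answers the first open problem of \cite{JT}.

\begin{theorem}\label{Tjoint}
For any shapes $S_1,\dots,S_k$, the vector $\mathbf Z_n:=\bigl((X_{S_j,n}-n\mu_{S_j})/\sqrt n\bigr)_{j=1}^k$ converges in distribution to a centred Gaussian vector.
\end{theorem}

\begin{proof}
Let $\ell$ be the largest half-length. Define $Y_{j,i}$ and $\tX_j$ from $S_j$ as in Section~\ref{Sfree}, with $Y_{j,i}:=0$ when the translate does not fit in $[2n]$. As in \eqref{meanvar}, $\Cov(\tX_j,\tX_{j'})=n\Sigma_{jj'}+O(1)$ for some positive semidefinite matrix $\Sigma$.

Fix $c\in[0,\infty)^k$ with $\sum_jc_j\le1$. Lemma~\ref{Llocal} applies to $\xi_i:=\sum_jc_j(Y_{j,i}-\E Y_{j,i})$, $i\in[2n]$. The bounds \eqref{corr} hold, with the same proof, for any set $I$ of pairs $(j,i)$. Giving the pair $(j,i)$ the weight $e^{c_js}-1\ge0$ in place of $t$, we obtain \eqref{compare} for $\sum_jc_j\tX_j$ and $\sum_jc_jX_{S_j,n}$. So, as above, $c\cdot\mathbf Z_n\dto\cN(0,c^{\mathsf T}\Sigma c)$. By scaling, this holds for all $c\in[0,\infty)^k$.

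In particular, $(\mathbf Z_n)$ is tight. Any subsequential limit has Gaussian coordinates, so its moment generating function is finite and analytic on $\mathbb R^k$. That function equals $\exp(c^{\mathsf T}\Sigma c/2)$ on $[0,\infty)^k$, and hence everywhere. Thus every subsequential limit is $\cN(0,\Sigma)$.
\end{proof}

\section{Open problems}

We close with two questions that the argument above does not settle.

\begin{enumerate}
\item The estimate \eqref{mgf} has an explicit error term, but only for $s\ge0$. Does \eqref{main} hold with an error $O(n^{-1/2})$ in the Kolmogorov distance?

\item Kargin \cite{Kargin} conjectured a central limit theorem for the total number of components. Lemma~\ref{Lerase} applies to loops of any size, but its error grows with the number of positions that they cover, and Lemma~\ref{Llocal} needs bounded windows. Can the contribution of the long loops be controlled separately?
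\end{enumerate}

\end{document}
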